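# Parallelohedra of minimal mean width beyond dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lángi proved that the regular truncated octahedron minimizes mean width among three-dimensional parallelohedra of given volume. We prove that its analogue, the regular permutohedron, is the unique minimizer among all four-dimensional parallelohedra, and that it is not a minimizer in dimension five. Among zonotopal parallelohedra it is the unique minimizer in every dimension.

## 1. Introduction

A *parallelohedron* is a convex polytope that tiles $\mathbb R^n$ by translations. We measure mean width by the first intrinsic volume
$$V_1(K)=\sqrt{2\pi}\;\mathbb E\,h_K(g),$$
where $h_K$ is the support function and $g$ is a standard Gaussian vector. In each dimension $V_1$ is a constant multiple of mean width. It is monotone, Minkowski additive, independent of the ambient space, and equal to length on segments. Put
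$$\mu(P)=\frac{V_1(P)}{\operatorname{vol}(P)^{1/n}},\qquad c_n=\frac n{\sqrt2}\,(n+1)^{1/(2n)}.$$
The *regular permutohedron* is the Minkowski sum of the edges of a regular $n$-simplex. It has $\mu=c_n$, and for $n=3$ it is the regular truncated octahedron.

**Previous results.** Lángi [L] proved $\mu\ge c_3$ for all three-dimensional parallelohedra. Joós and Lángi [JL] treated zonotopes with $n$ or $n+1$ generators. The strongest higher-dimensional result I know is due to Hales and Song [HS, Theorem 2.2]. They prove $\mu\ge c_n$ for *graphical* zonotopes, that is, weighted sums of the edges of an arbitrary simplex. These include all parallelohedra only when $n\le3$. For example, 35 of the 52 four-dimensional types are not zonotopes at all [DG].

For surface area, the minimizer is the truncated octahedron when $n=3$ [HS, CN] and the regular 24-cell when $n=4$ [NS].

**New results.** The main theorem solves the mean width problem in dimension four.

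**Theorem 1.** *Every four-dimensional parallelohedron $P$ satisfies*
$$\mu(P)\ge c_4=2\sqrt2\cdot5^{1/8},$$
*with equality if and only if $P$ is a regular permutohedron.*

Thus the minimizers of mean width and of surface area differ in dimension four. The statement does not extend to the next dimension.

**Theorem 2.** *There is an explicit five-dimensional parallelohedron with $\mu<c_5$. Parallelohedra with $\mu<c_n$ also exist for all sufficiently large $n$.*

All three-dimensional parallelohedra are zonotopes. Read as a theorem about zonotopes, Lángi's result holds in every dimension.

**Theorem 3.** *Every $n$-dimensional parallelohedron that is a zonotope satisfies $\mu\ge c_n$, with equality if and only if it is a regular permutohedron.*

Theorem 3 rests on Proposition 8 below. That proposition implies a sharp bound for the basis polynomial of a regular matroid with nonnegative weights. I claim no novelty for this consequence, since sharp bounds of this kind are the subject of Zhang's recent preprint [Z]. Such a bound, inserted into the argument of [HS], gives another route to the inequality in Theorem 3. The proof here does not use [Z], and Theorems 1 and 2 do not use Theorem 3.

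## 2. A trace inequality

Write $G[x]=x^{T}Gx$ and $S_r=[-r/2,r/2]$, and let $J$ denote an all-ones matrix.

Fix a positive definite matrix $G$. Call a pair $(K,Q)$, consisting of a compact convex set and a positive semidefinite matrix, *$G$-admissible* if
$$V_1(AK)\ge\operatorname{tr}(AQG^{1/2})\qquad\text{for every square matrix }A.$$

**Lemma 4.**

(a) *Nonnegative linear combinations of $G$-admissible pairs are $G$-admissible. Enlarging $K$ preserves admissibility.*

(b) *If $G[r]\le1$, then $(S_r,rr^T)$ is $G$-admissible.*

(c) *If $(K,Q)$ is $G$-admissible, then $V_1(AK)\ge n\big(|\det A|\det Q\,\sqrt{\det G}\big)^{1/n}$ for every $A$.*

*Proof.* Part (a) follows from additivity and monotonicity of $V_1$. Part (b) is the inequality $\langle Ar,G^{1/2}r\rangle\le|Ar|$. For (c), choose an orthogonal $O$ such that $OAQG^{1/2}$ is positive semidefinite. Use $V_1(AK)=V_1(OAK)$ and apply AM–GM to the eigenvalues. ∎

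A *unimodular system* is a finite family $U$ generating a lattice $\Lambda$, such that every linear basis chosen from $U$ is a basis of $\Lambda$. Zero and repeated vectors are allowed. Let $Z=\sum\beta_uS_u$ and $Q=\sum\beta_uuu^T$, with $\beta_u\ge0$. The volume formula for zonotopes and Cauchy–Binet give
$$\operatorname{vol}Z=\det Q/\operatorname{covol}\Lambda. \tag{1}$$

For completeness we reprove the known graphical case.

**Lemma 5** ([L] for $n=3$, [HS] in general). *A full-dimensional graphical zonotope has $\mu\ge c_n$, with equality exactly for regular permutohedra.*

*Proof.* In the sum-zero hyperplane of $\mathbb R^{n+1}$, the unit vectors $r_{ij}=(e_i-e_j)/\sqrt2$ form a unimodular system of covolume $\sqrt{(n+1)/2^n}$. Write the zonotope as $A\sum\beta_{ij}S_{r_{ij}}$. Lemma 4 with $G=I$, together with (1), gives $\mu\ge c_n$.

Absorb $O$ into $A$. Equality holds exactly when $AQ$ is a positive scalar and each $r_{ij}$ with $\beta_{ij}>0$ is an eigenvector of the positive definite matrix $A$. These pairs $ij$ form a connected graph, and adjacent edges give nonorthogonal vectors. So equality holds exactly when $A$ and $Q$ are both scalar. Finally, $Q$ is scalar exactly when all $\beta_{ij}$ are equal. ∎

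To handle summands other than segments, we use the first variation of mean width, as in the theory of minimal positions [GM]. For an edge $E$ of a polytope, let $v_E$ be its edge vector. Let $\gamma_E$ be its external angle, that is, the standard Gaussian measure of its normal cone within $v_E^\perp$.

**Lemma 6.** *For a full-dimensional polytope $K$ and any square matrix $T$,*
$$V_1(TK)\ge\sum_E\gamma_E\frac{\langle Tv_E,v_E\rangle}{|v_E|},$$
*with equality for $T=I$.*

*Proof.* On the normal cone $N_p$ of a vertex $p$ we have $h_{TK}(y)\ge\langle Tp,y\rangle$, with equality if $T=I$. Let $\varphi$ be the Gaussian density and $\nu$ the outer unit normal of $N_p$. The divergence theorem gives
$$\int_{N_p}y\,\varphi=-\int_{\partial N_p}\nu\,\varphi.$$
The wall corresponding to $E=[p,p']$ has $\nu=(p'-p)/|p'-p|$, and $\varphi$ integrates over it to $\gamma_E/\sqrt{2\pi}$. Sum over $p$ and combine the two contributions of each wall. ∎

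## 3. Linear images of the 24-cell

Let $R\subset\mathbb R^4$ consist of the 24 unit vectors $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. It is a root system of type $D_4$. Its convex hull $C$ is the regular 24-cell, which is the Voronoi cell of the lattice
$$L_4=\{z\in\mathbb Z^4:\textstyle\sum z_i\text{ is even}\}.$$
This lattice has covolume 2 and is dual to the lattice generated by $R$.

From now on we count roots up to sign. The twelve roots form three orthonormal frames: the $e_i$, the half-integer roots with an even number of minus signs, and those with an odd number. Each root is the edge vector of eight of the 96 edges of $C$.

For positive definite $H$, let $\omega_H(r)$ be the sum of the external angles of the eight edges of $H^{1/2}C$ parallel to $H^{1/2}r$. Put
$$W_H=\sum_r\frac{\omega_H(r)}{\sqrt{H[r]}}\,rr^T .$$

**Lemma 7.**

(a) $V_1(H^{1/2}C)=\sum_r\omega_H(r)\sqrt{H[r]}$.

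(b) *If $0\prec G\preceq W_HHW_H$, then $(C,I)$ is $G$-admissible.*

(c) *Fix $i$, and let $\Sigma=(H_{jk}-H_{ji}H_{ik}/H_{ii})_{j,k\ne i}$. Let $m_1,\dots,m_4$ be $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$. Then*
$$\omega_H(e_i)=1-\frac1\pi\sum_{j<k}\arcsin\rho_{jk},\qquad \rho_{jk}=-\frac{m_j^T\Sigma m_k}{\sqrt{\Sigma[m_j]\,\Sigma[m_k]}}.$$

*Proof.* Part (a) is the equality case of Lemma 6.

For (b), put $M=W_HH^{1/2}$. Lemma 6 with $K=H^{1/2}C$ and $T=OAH^{-1/2}$ gives $V_1(AC)\ge\operatorname{tr}(AMO)$ for every orthogonal $O$. Since $G\preceq MM^T$, the matrix $M^{-1}G^{1/2}$ is a contraction, hence a convex combination of orthogonal matrices. Therefore $V_1(AC)\ge\operatorname{tr}(AG^{1/2})$.

For (c), the edges of $C$ parallel to $e_i$ join half-integer vertices that differ only in coordinate $i$. Their normal cones in $e_i^\perp=\mathbb R^3$ are the eight cones
$$\pm\{y:\langle y,m_j\rangle\le0\text{ for all }j\ne l\},\qquad l=1,\dots,4.$$
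If $g$ is standard Gaussian in $(H^{1/2}e_i)^\perp$, then $y=H^{1/2}g\in e_i^\perp$ has covariance $\Sigma$. The external angles of $H^{1/2}C$ are the probabilities that $y$ lies in these cones. By the classical trivariate orthant formula, each equals $\frac18-\frac1{4\pi}\sum\arcsin\rho_{jk}$, summed over the three pairs avoiding $l$. Each pair occurs for four cones. ∎

We need three matrices:
$$H_1=\frac14\begin{pmatrix}6&0&0&0\\0&4&1&1\\0&1&4&1\\0&1&1&4\end{pmatrix},\quad
H_2=\frac1{20}\begin{pmatrix}32&6&6&0\\6&21&5&0\\6&5&21&0\\0&0&0&20\end{pmatrix},\quad
H_3=\frac16\begin{pmatrix}6&0&0&0\\0&5&1&0\\0&1&5&0\\0&0&0&6\end{pmatrix}.$$
Lemma 7(c) gives the following table. Multiplicities are in parentheses.

| $H$ | $r$ | the six numbers $\rho_{jk}$ | $\sum\arcsin\rho_{jk}$ | $\omega_H(r)$ |
|---|---|---|---|---|
| $H_1$ | $e_1$ | $1/\sqrt5$ (3), $1/5$ (3) | 1.99502 | $>0.3649$ |
| $H_1$ | $e_2$ | $1/\sqrt5$ (4), $1/5$, $0$ | 2.05595 | $>0.3455$ |
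| $H_2$ | $e_1$ | $\sqrt{40/351}$ (4), $11/27$, $3/13$ | 2.02986 | $>0.3538$ |
| $H_2$ | $e_4$ | $\sqrt{121/432}$ (2), $\sqrt{5/48}$ (2), $\sqrt5/9$, $0$ | 2.02375 | $>0.3557$ |
| $H_2$ | $e_2$ | $\sqrt{5/26}$ (2), $\sqrt{125/6656}$ (2), $103/208$, $11/32$ | 2.05183 | $>0.3468$ |
| $H_3$ | $e_1$ | $1/\sqrt7$ (4), $1/3$, $1/7$ | 2.03357 | $<0.3528$ |
| $H_3$ | $e_2$ | $2/7$ (4), $3/7$ (2) | 2.04483 | $<0.3492$ |

The sums are correct to within $10^{-5}$. All arguments are below $0.53$, so eight terms of the arcsine series suffice to verify them.

## 4. Proof of Theorem 1

### Reduction to two cases

For a lattice $L$ and a positive semidefinite $Q$, put
$$P_L(Q)=\{x:\langle x,z\rangle\le Q[z]/2\text{ for all }z\in L\}.$$
If $Q\succ0$, this is the image under $Q^{1/2}$ of the Voronoi cell of $Q^{1/2}L$. It is then a parallelohedron, and
$$\operatorname{vol}P_L(Q)=\det Q\cdot\operatorname{covol}L. \tag{2}$$
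The definition, and the inequality $|k|\le k^2$ for integers, give
$$aP_L(Q)+bP_L(Q')\subseteq P_L(aQ+bQ')\quad(a,b\ge0),\qquad S_r\subseteq P_L(rr^T)\quad(r\in L^*). \tag{3}$$

We use three classical theorems.

- Every four-dimensional parallelohedron is an affine image of a lattice Voronoi cell [D].
- Given a lattice $\Lambda$, every positive definite matrix is a nonnegative combination of the matrices $rr^T$, where $r$ runs over the minimal vectors of some perfect form on $\Lambda$ [V].
- Up to equivalence and scaling, the perfect forms in dimension four are those of the root lattices $A_4$ and $D_4$ [KZ, V].

Apply these with $\Lambda=L^*$, and change coordinates using $TP_L(Q)=P_{T^{-T}L}(TQT^T)$. Up to translation, we obtain
$$P=A\,P_L(Q),\qquad Q=\sum_r\beta_r\,rr^T\succ0,\qquad\beta_r\ge0.$$
Here $r$ runs over a root system of type $A_4$ or $D_4$, and $L$ is dual to the lattice it generates.

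In the $A_4$ case, $\sum\beta_rS_r\subseteq P_L(Q)$ by (3), and the two bodies have equal volume by (1) and (2). So $P$ is a graphical zonotope and Lemma 5 applies. It remains to prove the strict inequality $\mu(P)>c_4$ when the root system is $R$ and $L=L_4$.

Each of the three frames satisfies $\sum rr^T=I$. Subtracting the smallest coefficient in each frame gives
$$Q=tI+\sum_{r\ne s_1,s_2,s_3}\beta'_r\,rr^T,\qquad t,\beta'_r\ge0,$$
with one *omitted* root $s_j$ in each frame. (This description is classical; compare [DG, NS].) Call the other nine roots *retained*. By (3),
$$P_L(Q)\supseteq tC+\sum\beta'_rS_r.$$

**Claim.** *There is $G\succ0$ with $\det G>5/4$ such that $(C,I)$ is $G$-admissible and $G[r]\le1$ for every retained root.*

Given the claim, $(P_L(Q),Q)$ is $G$-admissible by Lemma 4(a),(b). Since $\operatorname{vol}P=2|\det A|\det Q$, Lemma 4(c) yields
$$\mu(P)\ge4\Big(\frac{\det G}4\Big)^{1/8}>4\Big(\frac5{16}\Big)^{1/8}=c_4 .$$

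To prove the claim, use a signed permutation of coordinates to arrange $s_1=e_1$ and $s_2=\frac12(1,1,1,1)$. Up to sign, $s_3$ has exactly one negative coordinate. After permuting the last three coordinates, it is the first or the fourth.

### Case 1: $s_3=\frac12(-1,1,1,1)$

The omitted roots span a plane $\Pi$. Write $(a,b)$ for the operator equal to $a$ on $\Pi$ and $b$ on $\Pi^\perp$. Then $H_1=(3/2,3/4)$.

The reflections in the $s_j$ and the permutations of the last three coordinates preserve $R$ and $H_1$. The group they generate has two orbits on roots, and $\omega_{H_1}$ is constant on each.

| orbit | representative | $\sum rr^T$ | $H_1[r]$ |
|---|---|---|---|
| omitted | $e_1$ | $(3/2,0)$ | $3/2$ |
| retained | $e_2$ | $(3/2,3)$ | $1$ |

By the table in Section 3, the two eigenvalues of $W_{H_1}H_1W_{H_1}$ are respectively at least
$$\tfrac94\big(0.3649+0.3455\sqrt{3/2}\big)^2>1.39,\qquad \tfrac{27}4(0.3455)^2>0.805 .$$
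Take $G=(1.39,\,0.805)$. Then $(C,I)$ is $G$-admissible by Lemma 7(b). Each retained root has $G[r]=\frac13(1.39)+\frac23(0.805)=1$, and
$$\det G=(1.39\cdot0.805)^2>1.252.$$

### Case 2: $s_3=\frac12(1,1,1,-1)$

Put $f=s_1+s_2+s_3=(2,1,1,0)$ and $q=(0,1,-1,0)$. Let $\Pi$ be the plane spanned by the three roots $s_j-s_k$. Write $(a,b,c)$ for the operator with these eigenvalues on the orthogonal summands $\mathbb Rf$, $\Pi$, $\mathbb Rq$. Then $H_2=(1.9,\,1,\,0.8)$.

The reflections in the $s_j-s_k$ and the exchange of coordinates 2 and 3 preserve $R$ and the three summands. There are three orbits on roots.

| orbit | representative | $\sum rr^T$ | $H_2[r]$ |
|---|---|---|---|
| omitted | $e_1$ | $(2,1/2,0)$ | $1.6$ |
| the $s_j-s_k$ | $e_4$ | $(0,3/2,0)$ | $1$ |
| the other six | $e_2$ | $(1,1,3)$ | $1.05$ |

By Section 3, the corresponding coefficients $\omega_{H_2}(r)/\sqrt{H_2[r]}$ exceed $0.2797$, $0.3557$ and $0.3384$. So $W_{H_2}$ is scalar on each summand, with eigenvalues at least $0.8978$, $1.0118$ and $1.0152$. Consequently
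$$W_{H_2}H_2W_{H_2}\succeq G:=(1.53,\,1,\,0.82),$$
and $(C,I)$ is $G$-admissible. On the two retained orbits,
$$G[e_4]=1,\qquad G[e_2]=\frac{1.53}6+\frac13+\frac{0.82}2<1 .$$
Finally, $\det G=1.2546$. This proves the claim and Theorem 1. ∎

## 5. Proof of Theorem 2

In $\mathbb R^5$, let $C_i=\operatorname{conv}\{\frac12(\pm e_j\pm e_k):j<k,\ j,k\ne i\}$, a regular 24-cell in $e_i^\perp$. Define
$$K=\sum_{j<k}S_{e_j+e_k}+\sum_{i=1}^5C_i,\qquad P=(I-J/12)^{1/2}K .$$

**The body $K$ is a parallelohedron.** Let $L=\mathbb Z^5\cup(\mathbb Z+\frac12)^5$ and
$$Q=\sum_{j<k}(e_j+e_k)(e_j+e_k)^T+\sum_i(I-e_ie_i^T)=7I+J.$$
We show that $K=P_L(Q)$.

The number $2h_{C_i}(z)$ is the sum of the two largest $|z_j|$ with $j\ne i$. For $z\in L$ it is at most $\sum_{j\ne i}z_j^2$. This follows from $|z_j|\le z_j^2$ for integer vectors, and from $|z_j|\le z_j^2+\frac14$ and $z_j^2\ge\frac14$ for half-integer vectors. Hence $K\subseteq P_L(Q)$ by (3).

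Conversely, every edge of $K$ is parallel to some $e_j\pm e_k$. A facet normal $u$ is orthogonal to four independent vectors of this form, and so is its coordinatewise sign vector. We may therefore assume $u\in\{0,\pm1\}^5$. Up to permutation of coordinates, the following cases do not give facets.

- The support of $u$ has size four. Then the vectors $e_j\pm e_k$ orthogonal to $u$ have rank three.
- The support is $\{1,2,3\}$. Then the face in direction $u$ of every summand is also orthogonal to $e_4-e_5$.
- $u=\pm(e_1+e_2)$. Then all these faces are parallel to $\operatorname{span}(e_3,e_4,e_5)$.

So every facet has an outer normal $z$ of the form $\pm e_j$, $e_j-e_k$ or $\frac12(\pm1,\dots,\pm1)$. Each such $z$ lies in $L$ and satisfies
$$\langle z,e_a+e_b\rangle\in\{0,\pm1\}\quad(a<b),\qquad 2h_{C_i}(z)=\sum_{j\ne i}z_j^2.$$
Thus $h_K(z)=Q[z]/2$ for every facet, which gives $P_L(Q)\subseteq K$.

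**Volume.** By (2), $\operatorname{vol}K=\frac12\cdot7^4\cdot12=14406$. Hence
$$\operatorname{vol}P=14406\sqrt{7/12}>11000.$$

**Mean width.** The image of each of the ten segments has length $\sqrt{5/3}$.

On $e_i^\perp$, the form $I-J/12$ has eigenvalue $2/3$ along the facet normal $(1,1,1,1)$ of $C_i$, and its other eigenvalues are $1$. The form $H_3$ has the same description relative to the facet normal $q=(0,1,-1,0)$ of $C$. The symmetries of the 24-cell are transitive on facets, so the image of $C_i$ is congruent to $H_3^{1/2}C/\sqrt2$.

The six roots orthogonal to $q$, among them $e_1$, form one orbit under their own reflections. The other six form the orbit of $e_2$ from Case 2. All these symmetries preserve $H_3$. By Lemma 7(a) and the table,
$$V_1(H_3^{1/2}C)<6\big(0.3528+0.3492\sqrt{5/6}\big)<4.03 .$$
Therefore $V_1(P)<10\sqrt{5/3}+5\cdot4.03/\sqrt2<27.16$, and
$$\mu(P)^5<\frac{27.16^5}{11000}<1344<1353<\frac{5^5\sqrt3}4=c_5^5 .$$

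**Large dimensions.** Rogers [R] proved that there are lattice coverings of $\mathbb R^n$ by equal balls with density $\theta_n=e^{o(n)}$. The Voronoi cell of such a lattice lies in a covering ball, so it has
$$\mu\le\theta_n^{1/n}\mu(B^n)=(e^{-1/2}+o(1))\,n.$$
Since $c_n>n/\sqrt2$, this is less than $c_n$ for large $n$. ∎

## 6. Proof of Theorem 3

We use the following known results.

- A zonotope that tiles by translations is an affine image of $\sum_{u\in U}\beta_uS_u$, where $U$ is unimodular and $\beta_u>0$ [M].
- The matroids of unimodular systems are the regular matroids. The matroid determines the system up to signs and lattice isomorphism (see [O]).
- Every regular matroid is built by 1-, 2- and 3-sums from graphic matroids, cographic matroids and copies of $R_{10}$ [S].

A *unit form* for a unimodular system $U$ is a positive definite form $G$ with $G[u]=1$ for every nonzero $u\in U$. Let $d(U)$ be the largest value of $\det(2G)$ over unit forms, computed in a lattice basis. Put $d(U)=0$ if there is no unit form. Otherwise the maximum exists, by compactness of the set of positive semidefinite matrices with unit diagonal. Deleting vectors without lowering the rank cannot decrease $d$.

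**Proposition 8.** *Every unimodular system of rank $n$ has $d(U)\ge n+1$. The inequality is strict if its matroid is not graphic.*

This implies Theorem 3. Graphic systems give graphical zonotopes, which are covered by Lemma 5. In all other cases, take $\Lambda=\mathbb Z^n$. Lemma 4 and (1) then give
$$\mu\ge n\big(d(U)/2^n\big)^{1/(2n)}>c_n.$$

We prove Proposition 8 in four steps.

### Step 1: graphic systems and $R_{10}$

A graphic system of rank $n$ is realized by vectors $r_{ij}$ from Lemma 5. The Euclidean form gives $d\ge n+1$.

The matroid $R_{10}$ is realized by the ten vectors $e_j+e_k\in\mathbb R^5$, a unimodular system of covolume 2. The unit form $\frac23(I-J/8)$ gives $d\ge512/81>6$.

### Step 2: sums

Let $U_1,U_2$ be unimodular systems of ranks $n_1,n_2$. Suppose they share a subsystem $T$ that is empty, a single nonzero vector, or three nonzero vectors with sum zero. Let $k\in\{0,1,2\}$ be the rank of $T$. Place the systems so that their spans meet exactly in $\operatorname{span}T$. We claim that $U_1\cup U_2$ is unimodular and
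$$d(U_1\cup U_2)\ge\frac{d(U_1)\,d(U_2)}{k+1}. \tag{4}$$

Let $B_1\sqcup B_2$ be a linear basis, with $B_i\subset U_i$. If $B_1$ spans $U_1$, it generates $\Lambda_1$, and $B_2$ together with a basis of $T$ generates $\Lambda_2$. The case where $B_2$ spans $U_2$ is symmetric.

Otherwise $k=2$ and $|B_i|=n_i-1$. The three values of $\det(B_i,\cdot)$ on $T$ lie in $\{0,\pm1\}$ and sum to zero. So some $t_i\in T$ lies in the span of $B_i$, and by unimodularity it is an integer combination of $B_i$. Independence of $B_1\sqcup B_2$ shows that $B_1\cup\{t_2\}$ and $B_2\cup\{t_1\}$ are bases of $\Lambda_1$ and $\Lambda_2$. In every case $B_1\sqcup B_2$ generates $\Lambda_1+\Lambda_2$, which proves unimodularity.

Unit forms for $U_1$ and $U_2$ agree on $\operatorname{span}T$, where $\det(2G)=k+1$. Extend them by declaring the two orthogonal complements of $\operatorname{span}T$ orthogonal to each other. This proves (4).

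A unimodular system represents the same matroid after reduction modulo 2. Hence Seymour's $(k+1)$-sum is represented by $U_1\cup U_2$ with the elements of $T$ deleted. Its rank is $n=n_1+n_2-k$, because in such a sum $T$ contains no cocircuit of either part. Moreover,
$$(n_1+1)(n_2+1)-(k+1)(n+1)=(n_1-k)(n_2-k)\ge0.$$

Suppose both parts satisfy Proposition 8. Then the sum has $d\ge n+1$. Equality requires both parts to be graphic and, say, $n_2=k$. In that case $U_2\subseteq\pm T\cup\{0\}$, so the sum is graphic. Thus sums preserve the proposition, and only cographic systems remain.

### Step 3: cographic systems of rank at most five

The cographic system of a graph $\Gamma$ consists of the edge-coordinate functionals $u_e$ on its lattice of integer circulations. Let $d_n$ be the infimum of $d$ over cographic systems of rank $n$.

For $n\ge2$ it suffices to consider connected bridgeless cubic multigraphs. To see this, delete bridges, join the components at a vertex, and suppress vertices of degree two. This removes only zero or repeated vectors, up to sign. Then repeatedly split a vertex of degree at least four into two adjacent vertices of degree at least three, separating the two half-edges of some cycle through it. Each split adds a vector, preserves the rank and creates no bridge.

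The resulting graph has $2n-2$ vertices and $3n-3$ edges. It is planar if $n\le3$. So cographic systems of rank at most three are graphic, and $d_3\ge4$. We must show that $d_n>n+1$ for $n\ge4$.

Suppose $\Gamma$ has a shortest cycle of length $\ell\in\{2,3\}$, with cyclically oriented edge vectors $b_1,\dots,b_\ell$. The edges leaving the cycle have vectors $\pm(b_i-b_{i+1})$. So the system is a union as in Step 2, with $k=\ell-1$. One part is the cographic system of the graph with the cycle contracted. The other is the graphic system $\{b_i,\,b_i-b_j\}$ of rank $\ell$. By (4), $d\ge\frac43d_{n-1}$.

For $n=4,5$, the only remaining graphs are $K_{3,3}$, the cube, and the Wagner graph (an 8-cycle with its four long diagonals). For positive edge weights $x_e$, put
$$Q=\sum_ex_eu_eu_e^T,\qquad F=\det Q=\sum_{\text{spanning trees }\tau}\ \prod_{e\notin\tau}x_e .$$
Then $Q^{-1}[u_e]=\partial_e\log F$. If these derivatives are all equal and $\sum x_e=n$, then they equal $1$ by Euler's identity. In that case $Q^{-1}$ is a unit form and $d\ge2^n/F$.

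- $K_{3,3}$ is edge-transitive and has 81 spanning trees. Equal weights give $F=81(4/9)^4=256/81$.
- The cube is edge-transitive and has 384 spanning trees. Equal weights give $F=384(5/12)^5<5$.
- In the Wagner graph, give weight $x$ to the cycle edges and $y$ to the diagonals. The matrix-tree theorem gives $F=8x(2x^2+4xy+y^2)^2$. On the line $8x+4y=5$ this is $8x(25/16-2x^2)^2$, which is stationary at $x=\sqrt{10}/8$. There $y>0$, all edge derivatives agree by symmetry and stationarity, and $F=25\sqrt{10}/16<5$.

It follows that
$$d_4\ge\min\{16/3,\ 81/16\}=81/16>5,\qquad d_5\ge\min\{27/4,\ 32/5\}=32/5>6 .$$

### Step 4: cographic systems of rank $n\ge6$

Assume inductively that $d_{n-1}>n$. We show that
$$d_n\ge\frac32\Big(1+\frac1{3n-3}\Big)^{-(n-2)}d_{n-1}. \tag{5}$$

Let $U$ come from a cubic graph as above, and keep one vector in each direction. Then $m=|U|\le3n-3$.

For $v\in U$, the image of $U$ in $\Lambda/\mathbb Zv$ is the cographic system of the graph with the corresponding edge deleted. It has a unit form $G_v$ with $\det(2G_v)\ge d_{n-1}$. Regard $G_v$ as a semidefinite form with kernel $\mathbb Rv$. It equals $1$ on $U\setminus\{v\}$. Hence $\frac1{m-1}\sum_vG_v$ is a unit form for $U$, and $d(U)>0$.

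Choose a unit form of maximal determinant and use it as the Euclidean structure. The constraints $G[u]=1$ are affine, so Lagrange multipliers give
$$I=\sum_{u\in U}x_u\,uu^T$$
with real $x_u$. Taking traces gives $\sum x_u=n$. Choose $v$ with $x_v\ge n/(3n-3)$. Then
$$\operatorname{tr}G_v=\sum_ux_uG_v[u]=n-x_v.$$

A vertex of the cubic graph gives a relation $v+a+b=0$ with $a,b\in\pm U$. The vector $a-b=2a+v$ is orthogonal to $v$, has squared length 3, and satisfies $G_v[a-b]=4$. So $G_v$ has a diagonal entry $4/3$ in some orthonormal basis of $v^\perp$. Hadamard's inequality and AM–GM give
$$\det(G_v|_{v^\perp})\le\frac43\Big(\frac{n-x_v-4/3}{n-2}\Big)^{n-2}\le\frac43\Big(1+\frac1{3n-3}\Big)^{n-2}.$$

Since $v$ is primitive and $|v|=1$, the projection of $\Lambda$ to $v^\perp$ has the same covolume as $\Lambda$. The left side is therefore at least $2d_{n-1}/d(U)$. This proves (5).

For $n=6$ we get $d_6\ge\frac32(15/16)^4\cdot\frac{32}5>7$. For $n\ge7$, (5) gives $d_n>n+1$ provided that
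$$\Big(1+\frac1n\Big)\Big(1+\frac1{3n-3}\Big)^{n-2}\le\frac32 .$$
For $n=7,8,9$ the left side is less than $1.498$, $1.488$, $1.479$ respectively. For $n\ge10$ its logarithm is less than $\frac13+\frac2{3n}\le0.4<\log\frac32$. This completes the induction, and proves Proposition 8 and Theorem 3. ∎

The minimum of $\mu$ over all parallelohedra remains undetermined for $n\ge5$. In particular, I do not claim that the example in Section 5 is optimal.
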